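\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark} \newtheorem{rem}[thm]{Remark}
\theoremstyle{definition} \newtheorem{df}[thm]{Definition}
\titleformat*{\section}{\normalsize\bfseries\filcenter}
\titleformat*{\subsection}{\normalsize\bfseries}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
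\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cech}{\check{C}ech}

\begin{document}

\title{\normalsize\textbf{A short proof of the monodromy theorem for Fukaya-Seidel categories mirror to toric varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanlon proved that rotating a coefficient of the Laurent polynomial mirror to a toric variety induces an autoequivalence of its monomially admissible Fukaya-Seidel category, and that on Lagrangian sections this autoequivalence is mirror to tensoring with a line bundle. We give a short proof of this theorem, including the mirror equivalence on which it rests. Continuation elements map the Cox ring to Floer cohomology. Convexity shows that this map is an isomorphism in ample degrees, and the action filtration shows that Koszul complexes become acyclic. These two facts determine the category of sections together with its Picard group action. Only constant discs have to be counted.
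\end{abstract}

\section{Introduction}

Fix a smooth complete toric variety $X$ with fan $\Sigma$ in $\R^n$. Write $A\subset\Z^n$ for the set of primitive ray generators and $D_\alpha$ for the divisor of $\alpha\in A$. The Hori-Vafa mirror of $X$ is the function
\[ W_\Sigma=\sum_{\alpha\in A}c_\alpha z^\alpha,\qquad c_\alpha\in\C^*, \]
on $(\C^*)^n$. Abouzaid \cite{Ab1,Ab2} showed that, for projective $X$, line bundles are mirror to Lagrangian sections of the torus fibration of $(\C^*)^n$. Hanlon \cite{Han} placed such sections in a Fukaya-Seidel category $\cF_\Delta(W_\Sigma)$, whose objects are constrained at infinity one monomial at a time according to a \emph{monomial division} $\Delta$. This allowed him to determine the monodromy of the loop
\begin{equation}\label{loop}
W_\Sigma^{t,D}=\sum_{\alpha\in A}c_\alpha e^{2\pi i n_\alpha t}z^\alpha,\qquad t\in[0,1],
\end{equation}
attached to a toric divisor $D=\sum n_\alpha D_\alpha$. Our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{Han}. In the statement, $\cF^s_\Delta(W_\Sigma)$ is the subcategory of sections, and $\Cech(X)$ is the dg category of line bundles with \v{C}ech complexes as morphisms, on which $\Pic(X)$ acts by tensor product.

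\begin{thm}[Hanlon]\label{main}
Let $\Delta$ be adapted to $\Sigma$. The monodromy of \eqref{loop} gives an autoequivalence $F_D$ of $\cF_\Delta(W_\Sigma)$, and the $F_D$ form an action of $\Pic(X)$. There are a dg category $\mathcal E$ with an action of $\Pic(X)$ and equivariant quasi-equivalences
\[ \cF^s_\Delta(W_\Sigma)\longrightarrow\mathcal E\longleftarrow\Cech(X) \]
that match the section $\cL_d$ of Section \ref{twisting} with $\cO(d)$ for each $d\in\Pic(X)$. In particular, on sections $F_{D_\alpha}$ is mirror to $(\cdot)\otimes\cO(D_\alpha)$.
\end{thm}

We use the definitions of \cite{Han} but none of its results. The background we assume is the construction of Fukaya categories in the exact setting \cite{SeBook} and basic toric geometry \cite{CLS}.

\subsection{Example: the projective line}

Apply $\Hom(\cdot,\cO)$ to the Koszul sequence $\cO\to\cO(1)^{2}\to\cO(2)$ on $\mathbb P^1$. The total complex is acyclic because a Massey product takes $H^1(\cO(-2))$ onto $H^0(\cO)$. On the mirror, this can be seen without computing a Massey product.

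Take a function $g$ on $\R$ whose only critical point is a maximum at $0$, which satisfies $|g'|<2\pi$, and which is linear outside a small interval. Take convex functions $b_\pm\geq0$ supported far out on $\pm(0,\infty)$, with derivative $\pm2\pi$ near $\pm\infty$. The four Floer complexes involved are generated by the following critical points.
\[
\begin{array}{c|c|c|c}
g & g+b_+ & g+b_- & g+b_++b_-\\ \hline
0 & 0,\ p_+ & p_-,\ 0 & p_-,\ 0,\ p_+
\end{array}
\]
Since $b_-$ vanishes near $p_+$, adding $b_-$ sends one copy of $p_+$ to the other, up to terms of higher action. So these two generators cancel. The generators at $p_-$ and at $0$ cancel for the same reason. Thus the fact that the two coordinates on $\mathbb P^1$ have no common zero is mirror to the fact that $b_+$ and $b_-$ have disjoint supports.

\subsection{Outline of the argument}

Let $S$ be the Cox ring of $X$. An effective toric divisor defines an isotopy of sections, and hence a continuation element. This gives a ring homomorphism
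\[ S\longrightarrow\bigoplus_{d\in\Pic(X)}H^\bullet\Hom(\cL_0,\cL_d). \]
It lifts to the chain level because there is no Floer cohomology in negative degrees. We prove two facts about it.
\begin{enumerate}
\item It is an isomorphism in ample degrees, because a strictly convex function has at most one critical point (Proposition \ref{ample}).
\item It kills the Koszul complex of any collection of monomials without common zeros on $X$, by the cancellation seen above (Proposition \ref{koszul}).
\end{enumerate}
The first fact says that the Floer cochains agree with $S$ on each toric chart. The second says that they are recovered from their restrictions to the charts. So they form the \v{C}ech complex of $S$, and the Yoneda lemma identifies the categories (Proposition \ref{recognize}). On both sides the action of $\Pic(X)$ becomes the shift of grading.

\subsection{Relationship to earlier work}

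The proof in \cite{Han} follows \cite{Ab2}. It replaces holomorphic polygons by gradient trees using the adiabatic limit theorem of Fukaya-Oh \cite{FO}, compares the Morse $A_\infty$-category with a simplicial one, and compares the latter with \v{C}ech complexes. The Floer-theoretic treatments in \cite{HH,BHH} build on that equivalence; see \cite[Section 2.2]{HHH} for a recent account. None of these three comparisons is needed here.

The other known route goes through microlocal sheaves \cite{FLTZ,Ku}. Its version closest to ours is due to Shende \cite{Sh}, who mirrors the Cox construction and notes that a form of the monodromy theorem follows. Passing from there to Fukaya categories uses the comparison theorem of \cite{GPS3}, and reaching $\cF^s_\Delta(W_\Sigma)$ also uses the embedding of \cite{HH}.

Several of our ingredients are borrowed. The twisting Hamiltonians, the function used in the maximum principle, the strategy for Proposition \ref{homs}, and the construction of the strict action come from \cite{Han}. The definition by localization is due to Abouzaid and Seidel. Computations in ample degrees appear in \cite{Ab1}, \cite[Section 3.4]{Han} and \cite[Section 5]{AA}, and \cite{Ab1} already considers the resulting functor to graded modules. Polishchuk \cite{Po} showed, under a vanishing hypothesis, that a nontrivial $A_\infty$ extension of a homogeneous coordinate ring is essentially unique, which suggests that one chain-level input should suffice. Proving that a cube of Floer complexes is acyclic by inspecting its zero energy solutions is the method of Varolgunes \cite{Va}. Proposition \ref{recognize} is a standard local cohomology argument. Our contribution is Proposition \ref{koszul} and its use in place of the comparison theorems.

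\subsection{Organization}

Section \ref{sec2} recalls monomial admissibility and constructs the Hamiltonians. Section \ref{sec3} sets up the category (\ref{discs}--\ref{localization}) and proves the two facts above (\ref{amplesec} and \ref{koszulsec}). Section \ref{sec4} constructs the action and proves Theorem \ref{main}.

\section{Admissible Lagrangians and their twists}\label{sec2}

\subsection{Monomial divisions}

Fix a toric K\"ahler form $\omega=\sum d\mu_i\wedge d\theta_i$ on $(\C^*)^n$, where $\theta_i=\arg z_i$. As in \cite[Sections 2.3 and 3.5]{Han}, the moment map $\mu$ has image $\R^n$. The phrase \emph{near infinity} means outside a compact set. Let $\ell_\alpha$ be the function on $\R^n$ that is linear on each cone of $\Sigma$, equals $1$ at $\alpha$, and vanishes on the rest of $A$. The interior of the star of $\alpha$ is $\{\ell_\alpha>0\}$.

\begin{df}
A \emph{monomial division} $\Delta$ consists of closed sets $C_\alpha\subset\R^n$ for which there are constants $k_\alpha>0$ such that, at each $z$, the maximum
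\[ G(z)=\max_\alpha G_\alpha(z),\qquad G_\alpha(z)=k_\alpha\log|c_\alpha z^\alpha|, \]
is attained by some $\alpha$ with $\mu(z)\in C_\alpha$. It is \emph{adapted to $\Sigma$} if there is an $r>0$ such that $\ell_\alpha\geq4r$ on $C_\alpha$ near infinity, for all $\alpha$.
\end{df}

\begin{rem}
Definition 2.3 of \cite{Han} is worded with $\ell_\alpha>0$. It is used there in the form that $\Delta$ lies in a combinatorial division \cite[Section 2.4]{Han}, which implies our bound. Some uniformity is needed even to define the category. For $\mathbb P^2$ with $C_\alpha=\{\ell_\alpha\geq e^{-|\mu|}\}$ near infinity, the function $K$ of Section \ref{localization} cannot exist. Far along the positive $\mu_2$-axis it would equal $\mu_2+\varphi(\mu_1)$, with $\varphi'=1$ for $\mu_1>0$ and $\varphi'=-2$ for $\mu_1<0$.
\end{rem}

From now on $\Delta$ is adapted. The sublevel sets of $G$ are compact because $\Sigma$ is complete.

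\begin{lem}\label{projective}
The variety $X$ is projective, and $V_\alpha=\mu(\{G=G_\alpha\})$ lies in $C_\alpha$ near infinity.
\end{lem}
\begin{proof}
For large $R$, consider $\{G\leq R\}$ as a polytope in the coordinates $\log|z_i|$. In the interior of a facet with outward normal $\alpha$, only $G_\alpha$ attains the maximum. So the closed facet is mapped by $\mu$ into $C_\alpha$, and hence into $\{\ell_\alpha>0\}$. It follows that the normals at any vertex generate a cone of $\Sigma$. The normal fan is therefore a complete subfan of $\Sigma$, so it equals $\Sigma$. This proves projectivity. It also shows that each $\{G=G_\alpha=R\}$ is a facet, which gives the second claim.
\end{proof}

\begin{df}
A \emph{brane} $L$ of \emph{angle} $\ang(L)\in[0,\pi)$ is a properly embedded exact Lagrangian, with a grading and a Pin structure, on which $\arg(c_\alpha z^\alpha)=\ang(L)$ over $C_\alpha$ near infinity, for all $\alpha$. Branes of angle zero are called \emph{admissible}. A compatible almost complex structure is \emph{admissible} if each $z^\alpha$ is holomorphic over $C_\alpha$ near infinity.
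\end{df}

Gradings refer to the volume form $\prod d\log z_i$. Sections of $\mu$ carry their canonical grading and the Pin structure pulled back from $\R^n$. Branes of different angles have compact intersection.

\subsection{Twisting Hamiltonians}\label{twisting}

A smooth function $f$ on $\R^n$ has Hamiltonian vector field $X_f=\nabla f\cdot\partial_\theta$. Put
\[ \tau_f(\mu,\theta)=(\mu,\theta-\nabla f),\qquad L^f=\tau_f(L), \]
with brane structures carried along $\tau_{tf}$. Then $\tau_f\tau_g=\tau_{f+g}$ and
\begin{equation}\label{rotate}
z^\alpha\circ\tau_f=e^{-i\partial_\alpha f}z^\alpha,\qquad\text{where }\partial_\alpha f=\nabla f\cdot\alpha.
\end{equation}
We say that $f$ has \emph{slopes} $s_\alpha(f)\in\R$ if $\partial_\alpha f=s_\alpha(f)$ on $C_\alpha$ near infinity.

Let $\eta\geq0$ be an even mollifier whose support is so small that translation by any of its points changes each $\ell_\alpha$ by less than $r$. For $D=\sum n_\alpha D_\alpha$, set
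\[ h_D=2\pi\sum_\alpha n_\alpha\,\ell_\alpha*\eta,\qquad b_D=2\pi\sum_\alpha n_\alpha\max(\ell_\alpha-2r,0)*\eta. \]
The function $-h_D$ is the twisting Hamiltonian constructed in \cite{Han}.

\begin{lem}\label{functions}
\begin{enumerate}[label=(\alph*)]
\item On the open set $\{\ell_\alpha>3r\}$ we have $\partial_\alpha h_D=\partial_\alpha b_D=2\pi n_\alpha$. In particular, both functions have slopes $2\pi n_\alpha$.
\item If $D=\dv(m)=\sum(m\cdot\alpha)D_\alpha$ with $m\in\Z^n$, then $h_D=2\pi m\cdot\mu$.
\item If $D$ is effective, then $b_D\geq0$. It vanishes near any cone whose generators all have $n_\alpha=0$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\{\ell_\alpha>0\}$, translation by $t\alpha$ with $t>0$ adds $t$ to $\ell_\alpha$ and leaves the other $\ell_\beta$ unchanged. This gives (a). For (b), note that $\sum(m\cdot\alpha)\ell_\alpha=m\cdot\mu$ and that an even mollifier fixes linear functions. For (c), the term of $b_D$ indexed by $\alpha$ vanishes on $\{\ell_\alpha<r\}$.
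\end{proof}

We will also use $K_0=\sum\ell_\alpha*\eta$, which is positive and proper and has all slopes equal to $1$.

By (b), $\phi_d=\tau_{h_D}$ depends only on the class $d=[D]\in\Pic(X)$. So does its action on gradings, since for principal $D$ the maps $\tau_{th_D}$ are rotations and preserve the volume form. Thus $\Pic(X)$ acts by graded exact symplectomorphisms. By (a) and \eqref{rotate}, they preserve the angles of branes and the admissibility of almost complex structures. Define admissible sections
\[ \cL_0=(\R_{>0}^n)^{\sum\arg(c_\alpha)\ell_\alpha*\eta},\qquad\cL_d=\phi_d(\cL_0). \]
For positive coefficients, $\cL_0=\R^n_{>0}$.

Replacing $C_\alpha$ by $V_\alpha$ only weakens admissibility, and it does not change the category built from given branes and Floer data. So we assume that $C_\alpha=V_\alpha$ in all computations. Any admissible section is $\cL_0^f$ for some $f$, and $\partial_\alpha f\in2\pi\Z$ on $V_\alpha\cap\{G>R\}$ for large $R$. This set is convex in the coordinates $\log|z_i|$, hence connected. So $f$ has the same slopes as some $h_D$, and
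\begin{equation}\label{classify}
\text{every admissible section is $\cL_d^{\,g}$ for some $d$ and some $g$ with zero slopes.}
\end{equation}

\section{The Fukaya-Seidel category}\label{sec3}

\subsection{Confining discs}\label{discs}

Let $\Omega$ be a disc with boundary punctures, one of which is an output, and label its boundary components by branes. Let $f_j$ be finitely many functions with nonnegative slopes. Choose functions $t_j$ on $\partial\Omega$ and compactly supported one-forms $\beta_j$ on $\Omega$ with $d\beta_j\geq0$ and $\beta_j|_{\partial\Omega}=dt_j$. For an admissible domain-dependent almost complex structure, consider
\begin{equation}\label{floer}
\Big(du+\sum X_{f_j}\otimes\beta_j\Big)^{0,1}=0,\qquad u(\zeta)\in L^{\sum t_j(\zeta)f_j}\ \text{ on the component labeled $L$.}
\end{equation}
We require the boundary conditions at each puncture to be branes of different angles. Holomorphic polygons are the case with no $f_j$. As in \cite{SeBook}, we allow further Hamiltonian terms for the sake of transversality, always with compact support in $(\C^*)^n$.

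\begin{prop}\label{compact}
The solutions of \eqref{floer} that converge to Floer generators at the punctures lie in a fixed compact set.
\end{prop}
\begin{proof}
Choose $R$ so that $\{G<R\}$ contains the generators, the supports of the perturbations, and the compact sets excluded in the conditions near infinity. The set $\Omega_R=\{G\circ u\geq R\}$ is compact, and it is covered by its closed subsets $\Omega_\alpha$ on which $G\circ u=G_\alpha\circ u$. On $\Omega_\alpha$, equation \eqref{floer} gives
\[ *\,d(G_\alpha\circ u)=k_\alpha\Big(d\arg(z^\alpha\circ u)+\sum s_\alpha(f_j)\beta_j\Big). \]
Hence $G_\alpha\circ u$ has nonnegative Laplacian on the closure of the interior of $\Omega_\alpha$. By \eqref{rotate}, its normal derivative vanishes on the closure of the interior of $\Omega_\alpha\cap\partial\Omega$ in $\partial\Omega$. As the cover is finite, every point with $G\circ u>R$ lies in a closure of the first kind, and every such boundary point lies in one of the second kind.

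Suppose that $G\circ u>R$ somewhere. Identify $\Omega$ with the upper half-plane minus finitely many real points. For small $\eps>0$, the maximum of $G\circ u+\eps e^{\operatorname{Im}\zeta}$ on $\Omega_R$ occurs where $G\circ u>R$. For the index $\alpha$ just found, this point is a local maximum of $G_\alpha\circ u+\eps e^{\operatorname{Im}\zeta}$. But that function has positive Laplacian there if the point is interior, and positive inward derivative if it is on the boundary. This is a contradiction.
\end{proof}

Exactness now bounds the energy and excludes bubbling. The auxiliary data form convex sets. For almost complex structures, this is seen by writing the space of $(1,0)$-forms as a graph over the standard one, which makes admissibility a linear condition. The transversality, gluing and orientation theory of \cite[Sections 8--12]{SeBook} therefore applies. It gives complexes $CF^\bullet(L,L')$ over $\C$ for branes of different angles, and $A_\infty$ products $m^k$.

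For a transverse pair no Hamiltonian term is needed \cite{FHS}. If $L$ is a section, then $CF^\bullet(L,L^f)$ is generated by the critical points of the functions $f+2\pi m\cdot\mu$ for $m\in\Z^n$, and the degree is the Morse index \cite{SeGraded}.

\subsection{Continuation elements and action}

Let $f$ have nonnegative slopes, and let $t$ increase from $0$ to $1$ counterclockwise along one boundary component. On a half-plane, \eqref{floer} defines the \emph{continuation element} $e_f\in CF^0(L,L^f)$. On a strip it defines a \emph{continuation map}. By gluing and deforming the data as in \cite[Section 8k]{SeBook}, the following hold on cohomology. Both objects are independent of the data, multiplication by $e_f$ is the continuation map, and
\begin{equation}\label{compose}
e_g\,e_f=e_{f+g}.
\end{equation}
Continuation maps compose in the same way. In particular, if $f$ has zero slopes, then its continuation map is inverted by that of $-f$.

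Choose a primitive $p_L$ of $\sum\mu_i\,d\theta_i$ on each brane, and give $L^f$ the primitive $p_L+f-\mu\cdot\nabla f$, transported by $\tau_f$. The \emph{action} of a generator $y\in L\cap L'$ is $\cA(y)=p_{L'}(y)-p_L(y)$. The next lemma contains all the disc counting that we need.

\begin{lem}\label{energy}
Consider finitely many operations between Floer complexes of transverse pairs. Suppose that each is a continuation element or map for a function $f\geq0$, or a product $m^k$, in which case we put $f=0$. The data can be chosen so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The action of each output is at least the sum of the actions of the inputs. If equality holds, the inputs and the output are the same point of $(\C^*)^n$.
\item For $m^2$ and for continuation elements and maps, the coefficient with inputs and output all at a point $y$ is $\pm1$, provided that $f(y)=0$ and the degree of the output is the sum of those of the inputs.
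\end{enumerate}
\end{lem}
\begin{proof}
Fix regular almost complex structures for the pairs, and at first use no Hamiltonian perturbations. Stokes' theorem gives
\[ \frac12\int_\Omega|du+X_f\otimes\beta|^2+\int_\Omega f(u)\,d\beta=\cA(\text{output})-\sum\cA(\text{inputs}). \]
Both terms on the left are nonnegative. If both vanish, then $\mu\circ u$ is constant and $f(u)=0$. Since $f\geq0$, we get $X_f(u)=0$, so $u$ is constant. The same applies to broken solutions, which proves (a).

In (b) the domain has no moduli, so the compactified moduli space is the single constant map. The linearized equation there is \eqref{floer} on the tangent space at $y$, with $f$ replaced by its nonnegative quadratic part. The same identity shows that its kernel is zero. Its index is zero, so the constant solution is regular.

Finally, perturb the data slightly to achieve transversality. By Gromov compactness, empty compactified moduli spaces remain empty, and those consisting of one regular point keep that form.
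\end{proof}

\subsection{Localization}\label{localization}

Fix a function $K$ with all slopes $1$, a countable set $O$ of admissible branes with repetitions allowed, and a countable set $\Theta\subset[0,\pi)$ with $0\in\Theta$ and $\sup\Theta=\pi$. The $A_\infty$-category $\cF^\circ$ has an object $L^{-\vartheta K}$, of angle $\vartheta$, for each $(L,\vartheta)\in O\times\Theta$. Its morphisms are $CF^\bullet(L,L')$ when $\ang(L)>\ang(L')$, together with formal strict units. The elements $e_{tK}\colon L^{-(\vartheta+t)K}\to L^{-\vartheta K}$ with $t>0$ are the \emph{quasi-units}.

The category $\cF=\cF_\Delta(W_\Sigma)$ is the localization of $\cF^\circ$ at the quasi-units, that is, its quotient \cite{LO} by their cones. We write $\cF^s$ for the full subcategory of sections, and when discussing it we assume that $O$ contains every $\cL_d$.

\begin{prop}\label{homs}
If $\ang(L)>\ang(L')$, then $HF^\bullet(L,L')\to H^\bullet\cF(L,L')$ is an isomorphism.
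\end{prop}
\begin{proof}
We first show that multiplication by a quasi-unit $HF^\bullet(L,L')\to HF^\bullet(L,(L')^{tK})$ is invertible. After a compactly supported perturbation of $L$, the pair $L,L'$ is transverse. Let $f=t\rho(K_0)$, where $\rho$ vanishes on $(-\infty,R]$ for a large $R$, $0\leq\rho'\leq1$, and $\rho'=1$ near $+\infty$. As $tK-f$ has zero slopes, it suffices to treat the continuation map of $f$. On $C_\alpha\cap\{K_0\geq R\}$ we have $0\leq\partial_\alpha f\leq t$, so by \eqref{rotate} no intersections are created. The two complexes thus have the same generators, and $f$ vanishes near them. By Lemma \ref{energy}, the continuation map is triangular with diagonal entries $\pm1$. The same argument applies to quasi-units on the source.

Now let $L_j=L^{-t_jK}$ be objects whose angles increase to $\pi$. If $Q$ is the cone of a quasi-unit, we have shown that $\cF^\circ(L_j,Q)$ is acyclic for large $j$. By the definition of the quotient, the cokernel of $\cF^\circ(L_j,L')\to\cF(L_j,L')$ is filtered by word length. Its graded pieces are sums of tensor products that each have a factor $\cF^\circ(L_j,Q)$. Hence the map becomes an isomorphism on cohomology in the direct limit over $j$ (compare \cite[Section 3.1.3]{GPS1}). Both direct systems consist of isomorphisms, so the claim follows.
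\end{proof}

Consequently, enlarging $O$ and $\Theta$ gives a cohomologically fully faithful functor. During a computation we may therefore adjoin finitely many branes of any angles, and choose the data among the new objects as we please.

Suppose that $L$ and $L^f$ are objects and that $s_\alpha(f)=2\pi n_\alpha+\ang(L)-\ang(L^f)$ with $n_\alpha\in\Z$. We call $\sum n_\alpha D_\alpha$ the \emph{divisor of $f$}. When it is effective, set
\[ e_f=e_{f+tK}\,e_{tK}^{-1}\in H^0\cF(L,L^f), \]
where $L^{-tK}$ is an object of larger angle than $L$ and $L^f$. By \eqref{compose}, this is independent of $t$, extends the previous definition, and again satisfies \eqref{compose}. In particular, $e_f$ is invertible when the divisor of $f$ is zero. By \eqref{classify}, every object of $\cF^s$ is isomorphic to some $\cL_d$.

For an effective toric divisor $E$, we abbreviate $e_{h_E}\colon\cL_d\to\cL_{d+[E]}$ to $e_E$. Thus $e_Ee_{E'}=e_{E+E'}$.

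\subsection{Floer cohomology in ample degrees}\label{amplesec}

\begin{prop}\label{ample}
If $d$ is ample, then the classes $e_E$, for $E$ an effective toric divisor of class $d$, form a basis of $H^\bullet\cF(\cL_0,\cL_d)$.
\end{prop}
\begin{proof}
Let $D=\sum n_\alpha D_\alpha$ represent $d$. Ampleness means that $\sum n_\alpha\ell_\alpha$ is strictly convex across every wall \cite[Section 6.1]{CLS}. So $\ell=\sum(2\pi n_\alpha+\eps)\ell_\alpha$ is convex for small $\eps>0$, and so is $\ell*\eta$. Let $B$ be a ball outside which the slope conditions for $\ell*\eta$ hold. Let $\chi$ be a compactly supported function equal to $|\mu|^2$ on $B$. For $0<\eps'\ll\eps$, put
\[ f=\ell*\eta+\eps'\chi,\qquad f_m=f+2\pi m\cdot\mu,\qquad L=\cL_d^{-f}. \]
The section $L$ has angle $\eps$, and $e_{f-h_D}\colon L\to\cL_0$ is an isomorphism. For effective $E=D+\dv(m)$, it identifies $e_E$ with $e_{f_m}\in HF^0(L,L^f)$.

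Suppose that $D+\dv(m)$ has a negative coefficient at $\alpha$. Since $\ell$ is convex and homogeneous, $\partial_\alpha(\ell*\eta)\leq\ell(\alpha)$ everywhere. Hence $\partial_\alpha f_m\leq\eps-2\pi+\eps'\partial_\alpha\chi<0$, and $f_m$ has no critical points.

Suppose instead that $D+\dv(m)$ is effective. Then $f_m$ tends to $+\infty$, so it has a minimum. It has no critical points outside $B$, where at each point some $\partial_\alpha f_m$ is at least $\eps+\eps'\partial_\alpha\chi>0$. On $B$ its Hessian is positive definite. So $f_m$ contributes exactly one generator $y_m$, of degree zero.

The $y_m$ are therefore a basis of $HF^\bullet(L,L^f)$. Half-planes lift to the universal cover, so $e_{f_m}$ is a multiple of $y_m$. Lemma \ref{energy}(b), applied to $f_m-\min f_m$, gives $e_{f_m}=\pm y_m$.
\end{proof}

\subsection{Koszul complexes}\label{koszulsec}

Morse indices are nonnegative, so $\cF^s$ has no cohomology in negative degrees by Proposition \ref{homs}. Let $\cF^s_{\leq0}\subset\cF^s$ be the $A_\infty$-subcategory whose morphisms are the cochains of negative degree and the cocycles of degree zero. The projection
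\begin{equation}\label{truncate}
\cF^s_{\leq0}\longrightarrow H^0\cF^s
\end{equation}
is a quasi-equivalence, so it induces a quasi-equivalence on twisted complexes \cite[Section 3]{SeBook}. A bounded complex over $H^0\cF^s$ thus lifts to a twisted complex over $\cF^s_{\leq0}$, uniquely up to quasi-isomorphism. We call this lift, viewed over $\cF$, its \emph{realization}. Below, a subscript $J\subset\{1,\dots,p\}$ on a divisor or function denotes the sum over $i\in J$.

\begin{prop}\label{koszul}
Let $E_1,\dots,E_p$ be effective toric divisors with no common point, and let $d\in\Pic(X)$. Let $\cK$ be the realization of the Koszul complex $\bigoplus_J\cL_{d-[E_J]}[|J|]$ of the classes $e_{E_i}$. Then $\Hom(\cK,T)$ is acyclic for every object $T$ of $\cF$.
\end{prop}
\begin{proof}
Put $b_i=b_{E_i}\geq0$. The torus fixed point of a maximal cone lies outside some $E_i$, and then $b_i$ vanishes near that cone by Lemma \ref{functions}(c). Thus
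\begin{equation}\label{cover}
\text{every point of $\R^n$ has a neighborhood on which some $b_i$ vanishes.}
\end{equation}

\emph{Step 1: a choice of sections.} We may assume that $T$ has angle zero. Let $L=\cL_d^{-g}$, where $g$ has all slopes $1$. By Sard's theorem, after changing $g$ on a compact set, each $L^{-b_J}$ is transverse to $T$. Let $Z\subset\R^n$ be the finite set of images under $\mu$ of all the intersection points. Modify $K_0$ on a compact set to obtain a function $q$ that is positive off $Z$ and equals $|\mu-v|^2$ near each $v\in Z$. For small $\eps>0$, put
\[ f_i=b_i+\eps q\geq0,\qquad L_J=L^{-f_J}. \]
The section $L_J$ has angle $1+\eps|J|$. It meets $T$ transversely, in the same points and with the same degrees as $L^{-b_J}$ does. Indeed, the old points remain because $dq=0$ on $Z$. Transversality prevents new points over a compact set, and the angles prevent them elsewhere.

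For $J\neq\emptyset$, the Hessian of $f_J$ at a point of $Z$ is $\operatorname{Hess}b_J+2\eps|J|\operatorname{Id}$, which is nondegenerate for small $\eps$. So a small generic change of $q$, compactly supported away from $Z$, makes $L_J$ transverse to $L_{J'}$ whenever $J\supsetneq J'$. Adjoin the $L_J$ and a copy of $T$ to $\cF$, with data as in Lemma \ref{energy}.

\emph{Step 2: a model for $\cK$.} Consider the cocycles $e_{f_i}\in CF^0(L_{J\cup\{i\}},L_J)$. The Floer complexes among nested $L_J$ vanish in negative degrees. Hence these cocycles commute strictly, by \eqref{compose}, and their higher products vanish. With the Koszul signs, they make $\cK'=\bigoplus_JL_J[|J|]$ a twisted complex over $\cF^\circ$.

The functions $g+f_J-h_{E_J}$ have zero divisor, so their continuation classes are isomorphisms $L_J\to\cL_{d-[E_J]}$. By \eqref{compose}, they identify the two Koszul complexes over $H^0\cF^s$. Hence $\cK'\simeq\cK$. By Proposition \ref{homs}, it remains to prove the acyclicity of
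\[ \bigoplus_JCF^\bullet(L_J,T)[-|J|],\qquad\partial x=\sum\pm\,m^{k+1}(x,e_{f_{i_1}},\dots,e_{f_{i_k}}). \]

\emph{Step 3: the action filtration.} By Lemma \ref{energy}(a), each $e_{f_i}$ is a combination of generators of nonnegative action. By the same statement, $\partial$ does not decrease action, and its action-preserving part only connects generators located at the same point of $T$. The associated graded complex is thus a direct sum over points $y\in T$. The summand for $y$ has one generator $y_J$ for each $J$ with $y\in L_J$.

Fix $y$ with a nonzero summand, and use \eqref{cover} to choose $i$ with $b_i=0$ near $\mu(y)$. For $i\notin J$, Step 1 shows that $y\in L_J$ if and only if $y\in L_{J\cup\{i\}}$, and that $y_J$ and $y_{J\cup\{i\}}$ then have the same degree. Moreover, $f_i$ has a nondegenerate minimum of value zero at $\mu(y)$. Apply Lemma \ref{energy}(b), first to $e_{f_i}$ and then to $m^2$. It shows that the coefficient of $y_{J\cup\{i\}}$ in $\partial y_J$ is $\pm1$.

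Filter the summand for $y$ by $|J\setminus\{i\}|$. The graded pieces are sums of the acyclic complexes $\C y_J\to\C y_{J\cup\{i\}}$. Both filtrations are finite, so the whole complex is acyclic.
\end{proof}

\section{Monodromy}\label{sec4}

\subsection{The action of the Picard group}\label{action}

By \eqref{rotate} and Lemma \ref{functions}(a), $\tau_{th_D}$ carries the branes and almost complex structures admissible for $W_\Sigma$ to those admissible for $W_\Sigma^{t,D}$. It commutes with the flow of $K$, so it identifies the Fukaya-Seidel categories along the loop \eqref{loop}. The monodromy is therefore the functor induced by $\tau_{h_D}=\phi_{[D]}$.

As in \cite{Han}, the set of objects must be closed under these maps. We replace $O$ by $O\times\Pic(X)$, where $(L,d)$ stands for $\phi_d(L)$. If $O$ was already closed, this only adds isomorphic copies of objects. Now $\Pic(X)$ acts freely on tuples of objects of $\cF^\circ$. Choose the data, including those for the quasi-units, inductively on one tuple in each orbit, and push them forward by the $\phi_d$. Then $\Pic(X)$ acts strictly on $\cF^\circ$ and permutes the quasi-units. So it acts strictly on $\cF$, and we let $F_D$ be the action of $[D]$. This proves the first assertion of Theorem \ref{main}.

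Since $\phi_d$ preserves every $X_f$, it takes solutions of \eqref{floer} to solutions. Hence $F_D(e_E)=e_E$ in cohomology, with source and target translated by $[D]$.

\subsection{Graded modules over the Cox ring}

Let $S=\C[x_\alpha:\alpha\in A]$, graded by $\Pic(X)$ with $\deg x_\alpha=[D_\alpha]$. The monomials $x^E$, for $E$ effective of class $d$, form a basis of $S_d=H^0(X,\cO(d))$ \cite[Section 5.3]{CLS}. Let $\cS$ be the category of the free graded modules $S(d)$. Let $\Mod\cS$ be the dg category of cohomologically unital right $A_\infty$-modules over $\cS$. Its homotopy category is the derived category of graded $S$-modules, and $\Pic(X)$ acts on it by shifting the grading.

Fix an ample class $a$, which exists by Lemma \ref{projective}. For each maximal cone $\sigma$, let $E_\sigma$ be the toric divisor of class $a$ whose coefficients vanish on the generators of $\sigma$. Its other coefficients are positive by ampleness. So $s_\sigma=x^{E_\sigma}$ is nonzero exactly on the affine chart of $\sigma$, and the $s_\sigma$ have no common zero on $X$. For a complex $M$ of graded modules, let
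\[ \check C(M)=\bigoplus_{J\neq\emptyset}M[s_J^{-1}][1-|J|],\qquad s_J=\prod_{\sigma\in J}s_\sigma, \]
be its \v{C}ech complex. The dg category $\Cech(X)$ has objects $\cO(d)$ and morphism complexes $\check C(S)_{d'-d}$, composed by cup product. Let $\Kos_N(d)=\bigoplus_JS(d-N|J|a)[|J|]$ be the Koszul complex of the monomials $s_\sigma^N$.

\begin{prop}\label{recognize}
Let $\cC$ be a unital $A_\infty$-category with a strict action of $\Pic(X)$. Let $\iota\colon\cS\to\cC$ be an equivariant, cohomologically unital $A_\infty$-functor, and put $P_d=\iota S(d)$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $S_d\to H^\bullet\cC(P_0,P_d)$ is an isomorphism for all ample $d$;
\item $\Hom(\iota\Kos_N(d),T)$ is acyclic for all $N\geq1$, all $d$, and all objects $T$ of $\cC$.
\end{enumerate}
Then the equivariant functor $\cM\colon\cC\to\Mod\cS$ given by $\cM(T)=\cC(\iota(\cdot),T)$ is cohomologically fully faithful on the objects $P_d$, and $\cM(P_d)\simeq\check C(S(d))$.
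\end{prop}
\begin{proof}
Regard $M=\cM(T)$ as a complex of graded modules, with $M_e\simeq\cC(P_{-e},T)$. By (ii), the complex
\[ M\otimes_S\bigotimes_\sigma\big(S\xrightarrow{\,s_\sigma^N\,}S(Na)\big) \]
is acyclic in each degree. Its direct limit over $N$ is, up to shift, the cone of $M\to\check C(M)$. Therefore $M\simeq\check C(M)$.

Let $Q$ be the cone of the map $u\colon S(d)\to\cM(P_d)$ induced by $\iota$. By (i) and equivariance, $Q_e$ is acyclic when $d+e$ is ample. Any class becomes ample after adding a large multiple of $a$, so $Q[s_J^{-1}]\simeq0$ for all $J\neq\emptyset$. Hence
\[ \cM(P_d)\simeq\check C(\cM(P_d))\simeq\check C(S(d)). \]
We also have $\RHom_S(Q,M[s_J^{-1}])=\RHom_{S[s_J^{-1}]}(Q[s_J^{-1}],M[s_J^{-1}])=0$. As $M\simeq\check C(M)$, it follows that $\RHom_S(Q,M)=0$. So the second arrow in
\[ H^\bullet\cC(P_d,T)\xrightarrow{\ \cM\ }\Ext^\bullet(\cM(P_d),M)\xrightarrow{\ u^*\ }\Ext^\bullet(S(d),M)=H^\bullet\cC(P_d,T) \]
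is an isomorphism. The composite is the identity, so the first arrow is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action was constructed in Section \ref{action}. Let $\mathcal E\subset\Mod\cS$ be the full subcategory of modules quasi-isomorphic to some $\check C(S(d))$. We apply Proposition \ref{recognize} twice.

First take the evident functor $\cS\to\Cech(X)$. Condition (i) holds because ample line bundles on $X$ have no higher cohomology \cite[Theorem 9.2.3]{CLS}. Condition (ii) holds because the Koszul complex of sections without common zeros is exact. We obtain an equivariant quasi-equivalence $\Cech(X)\to\mathcal E$.

Next, $S(d)\mapsto\cL_d$ and $x^E\mapsto e_E$ define an equivariant functor $\cS\to H^0\cF^s$. The group $\Pic(X)$ permutes the objects $\cL_d$ simply transitively. So on these objects \eqref{truncate} is the same thing as a quasi-isomorphism of $\Pic(X)$-graded $A_\infty$-algebras. Over a field, such a map has a graded inverse up to homotopy. Composing with this inverse gives an equivariant $A_\infty$-functor $\iota\colon\cS\to\cF^s_{\leq0}\subset\cF$, which sends $\Kos_N(d)$ to the realization of the Koszul complex of the classes $e_{NE_\sigma}$.

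Conditions (i) and (ii) are now Propositions \ref{ample} and \ref{koszul}. Every section is isomorphic to some $\cL_d$, so $\cM$ restricts to an equivariant quasi-equivalence $\cF^s\to\mathcal E$. Both $\cL_d$ and $\cO(d)$ are sent to $\check C(S(d))$, and both $F_D$ and $(\cdot)\otimes\cO(D)$ become the shift of grading by $[D]$.
\end{proof}

\begin{rem}
The identification of $F_D$ with $(\cdot)\otimes\cO(D)$ holds for every mirror equivalence with $\cL_d\mapsto\cO(d)$, including that of \cite{Han}. Two such equivalences differ by an autoequivalence $\Psi$ of $D^b\Coh(X)$ that fixes each line bundle. For a point $x$ we then have $R\Gamma(\Psi(\cO_x)(d))\simeq\C$ for all $d$, so $\Psi(\cO_x)$ is the structure sheaf of a point by Serre vanishing. An autoequivalence with this property is the pushforward by an automorphism of $X$ followed by tensoring with a line bundle \cite[Corollary 5.23]{Huy}. Here the line bundle is trivial and the automorphism acts trivially on $\Pic(X)$. So $\Psi$ commutes with $(\cdot)\otimes\cO(D)$.
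\end{rem}

\end{document}
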